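\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newenvironment{prf}{\noindent{\it Proof}\ }{\hfill$\Box$\medskip}
\newenvironment{prfn}[1]{\noindent{\it Proof of #1}\ }{\hfill$\Box$\medskip}

\begin{document}
\title{On the classification of integrable deformations with a tau-structure of the principal hierarchy of a semisimple Frobenius manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
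\maketitle

\begin{abstract}
We classify, formally at a semisimple point, the integrable deformations of the principal hierarchy of a Frobenius manifold that have a tau-structure and nonzero dispersion. This gives a converse to a theorem of Liu, Rossi, Yang and Zhang, and proves their universality conjecture for the Virasoro-like hierarchy at nonzero dispersion. We also show that universality fails at zero dispersion. The counterexamples are hamiltonian and tau-symmetric, so they disprove the remaining case of the Hodge universality conjecture.
\end{abstract}

\section{Introduction}

Every Frobenius manifold carries a dispersionless integrable hierarchy, its principal hierarchy~\cite{Du}. In the semisimple case this hierarchy has a distinguished dispersive deformation, the hierarchy of topological type~\cite{DZ,BPS}. This paper is about the other deformations that admit tau-functions.

Let $M$ be an $n$-dimensional semisimple Frobenius manifold with flat coordinates $v^1,\dots,v^n$ and unity $\p/\p v^1$. Let $\Omega^{[0]}_{\rho,m;\sigma,m'}$ be its genus zero two-point functions. Following~\cite{LRYZ}, consider pairwise commuting flows
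\[
\frac{\p w_\rho}{\p t^{\sigma,m}}=\p_x\Omega_{\rho,0;\sigma,m},\qquad
\Omega_{\rho,0;\sigma,m}=\Omega^{[0]}_{\rho,0;\sigma,m}({\bf w})+\sum_{g\ge1}\e^{2g}\Omega^{[g]}_{\rho,0;\sigma,m},
\]
where $\p/\p t^{1,0}=\p_x$ and $\Omega^{[g]}$ is a differential polynomial of degree~$2g$. They have a {\it tau-structure} if $\Omega_{1,0;\rho,0}=w_\rho$ and each $\p\Omega_{1,0;\sigma,m}/\p t^{\rho,m'}$ is the $x$-derivative of a series of the same kind. We call such a family simply a {\it deformation}. No hamiltonian structure is assumed. Two deformations are {\it equivalent} if they are related by a normal Miura transformation
\[
w_\rho\mapsto w_\rho+\p_x\p_{t^{\rho,0}}\sum_{g\ge1}\e^{2g}A_g,\qquad \deg A_g=2g-2 .
\]
Throughout, coefficients are formal power series at a fixed semisimple point of~$M$.

Liu, Rossi, Yang and Zhang constructed a large class of deformations.

\smallskip
\noindent{\bf Theorem A} (\cite[Theorems 1.2, 1.3]{LRYZ}). {\it Let $Z=\exp\sum_g\e^{2g-2}\F_g$ be the topological partition function of~$M$. Let $L$ be an operator quadratic in $\e\,\p/\p t$ and $\tilde t/\e$, where $\tilde t$ are the dilaton-shifted times. If
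\begin{equation}\label{gzero}
e^{-\F_0/\e^2}L\bigl(e^{\F_0/\e^2}\bigr)=O(1),\qquad \e\to0,
\end{equation}
then $e^{sL}Z$ is a tau-function of a deformation, called the $L$-deformed hierarchy.}
\smallskip

The Virasoro-like operators $L_{i,2j}$ of~\cite{LYZZ} satisfy~\eqref{gzero}. The choice $s=1$ and $L=\sum a_{i,2j}L_{i,2j}$, with $i\ge1$ and $1\le j\le(i+1)/2$, gives the {\it Virasoro-like hierarchy}. For $n=1$ the principal hierarchy is the Riemann--Hopf hierarchy. It is conjectured in \cite[Conjectures 5.6, 5.7]{LRYZ} that its deformations are classified by a constant and a sequence of functions of one variable, and that the Virasoro-like hierarchy is universal among them.

These conjectures extend the Hodge universality conjecture of~\cite{DLYZ}, and are parallel to the conjecture of~\cite{ALM} on scalar conservation laws. Bihamiltonian cases were treated in~\cite{YZ,BXY}. The closest earlier result is due to Hern\'andez Iglesias, building on work of Buryak and Rossi~\cite{BR}.

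\smallskip
\noindent{\bf Theorem B} (\cite{HI}). {\it Every tau-symmetric hamiltonian deformation of the Riemann--Hopf hierarchy with nonzero dispersion is equivalent to a Hodge hierarchy.}
\smallskip

We give a classification with no hamiltonian assumption and for every~$n$. Shift and scale the canonical coordinates $u^i$ so that $u^i=0$ and $dv_1=\sum du^i$ at the base point, where $v_1=\Omega^{[0]}_{1,0;1,0}$. For each $i$, a linear combination of the flows of a deformation reads
\[
u^i_t=u^iu^i_x+\kappa_i\e^2u^i_{xxx}+\cdots
\]
(see Lemma~\ref{lead}). The deformation has {\it nonzero dispersion} if all the constants $\kappa_i$ are nonzero. The hierarchy of topological type has $\kappa_i=1/12$.

\begin{thm}\label{T1}
The equivalence classes of deformations with nonzero dispersion are in bijection with the collections $(\kappa_i,c_i)_{i=1}^n$, where $\kappa_i\in\CC^*$ and $c_i=(c_i^{pq})_{p,q\ge0}$ is an arbitrary symmetric matrix. A representative is obtained from $n$ uncoupled KdV hierarchies, with flows $K$ and two-point functions $\Omega$, by the transformation
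\begin{equation}\label{mob}
\tilde\p=(1-\Omega c)^{-1}K,\qquad \tilde\Omega=(1-\Omega c)^{-1}\Omega
\end{equation}
and a linear change of times. Here $c$ is symmetric with diagonal blocks $c_i$, and its other blocks are determined by $M$ and the~$c_i$.
\end{thm}

The proof is in Section~\ref{s4}. In Section~\ref{s5} we deduce a converse to Theorem~A. In it, $L$ is written in times adapted to the base point and may have infinitely many terms.

\begin{thm}\label{T2}
Every deformation with $\kappa_1=\dots=\kappa_n=1/12$ is equivalent to an $L$-deformed hierarchy.
\end{thm}

Now let $n=1$, with base point $w=0$, and write $w_k=\p_x^kw$. Let $\Omega_{0;1}=w^2/2+\cdots$ be the flux of the $t_1$-flow, and let $d_l(w)$ be the coefficient of $\e^{2l}w_{2l}$ in it. The $d_l$ are the Miura invariants of~\cite{ALM,BXY}.

\begin{thm}\label{T3}
For $n=1$ the function $d_1$ is a constant. Suppose that it is nonzero, and rescale $\e$ so that $d_1=1/12$.
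\begin{itemize}
\item[a)] The series $d_2,d_4,d_6,\ldots\in\CC[[w]]$ can be prescribed arbitrarily, and they determine the deformation up to equivalence.
\item[b)] The deformation is equivalent to the Virasoro-like hierarchy for exactly one sequence of complex numbers $a_{i,2j}$.
\item[c)] The coefficient of $w^{i+1-2j}$ in $d_{2j}$ is a homogeneous polynomial of degree~$i$ in these numbers, where $\deg a_{i,2j}=i$. It equals
\[
-\frac{4j}{4^{2j}(4j+1)!!}\binom{i+1}{2j}a_{i,2j}
\]
plus a polynomial in the $a_{i',2j'}$ with $(i',j')$ lexicographically smaller than $(i,j)$.
\end{itemize}
\end{thm}

Part b) is \cite[Conjecture 5.7]{LRYZ}, under the normalization $d_1=1/12$ adopted there. Parts a) and c) correspond to \cite[Conjecture 5.6]{LRYZ} and to the stronger form of Conjecture~5.7, with the invariants $d_{2j}$ as the free functions. We do not prove that the particular monomials listed in Conjecture~5.6 give a standard form in every genus. A different standard form is given in Remark~\ref{std}.

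The assumption on the dispersion cannot be removed.

\begin{thm}\label{T4}
For every integer $m\ge9$ there is a deformation of the Riemann--Hopf hierarchy that has $d_l=0$ for all $l$ and is not equivalent to the Riemann--Hopf hierarchy. It is tau-symmetric and hamiltonian with respect to~$\p_x$, with first Hamiltonian
\[
\int\Bigl(\frac{w^3}6-(3m-2)\,\e^{2m}w_2^m+O(\e^{4m})\Bigr)dx .
\]
\end{thm}

This disproves the Hodge universality conjecture in its original form \cite[Conjecture~1.7]{DLYZ}, and part~(2) of \cite[Conjecture~3.7]{BR}. The zero dispersion case is left open in~\cite{HI}, where a separate treatment is announced; we have not seen it.

Our computation of infinitesimal deformations uses the symbolic method of~\cite{GD,SW}. That method and the KdV weight filtration are also the tools of~\cite{HI}. Formula~\eqref{mob} is the classical limit of Givental's action of a quadratic operator~\cite{Gi}. Transformations of this kind are known in physics as generalized $T\bar T$-deformations~\cite{SZ,DDY}.

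\smallskip
\noindent{\bf Organization of the paper.} Section~\ref{s2} fixes the setting and studies~\eqref{mob}. Section~\ref{s3} computes the infinitesimal deformations of uncoupled KdV hierarchies. Theorem~\ref{T1} is proved in Section~\ref{s4}, Theorems~\ref{T2} and~\ref{T3} in Section~\ref{s5}, and Theorem~\ref{T4} in Section~\ref{s6}.

\section{Review of KdV, and systems with a tau-structure}\label{s2}

In this section we rewrite a deformation as a perturbation of $n$ KdV hierarchies.

We put $\e=1$, since the power of $\e$ can be read off from the number of derivatives. Let $\A=\CC[[u^i_k\mid 1\le i\le n,\ k\ge0]]$, with $u^i_0=u^i$ and $\p=\p_x$. Give $u^i_k$ the {\it weight} $k+2$. The words even and odd refer to the weight. An operator has weight $N$ if it raises weights by~$N$. A derivation is {\it evolutionary} if it commutes with~$\p$. The letters $\al,\beta,\gamma$ denote pairs $(i,p)$ with $1\le i\le n$ and $p\ge0$. We call $i$ the {\it colour}, and put $|(i,p)|=2p+1$.

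Fix $\kappa_i\ne0$. The KdV flows $K_\al$ are the commuting evolutionary derivations of weight $|\al|$ given by $K_{i,p}u^j=\delta_{ij}\p h_{i,p}$, where
\[
h_{i,0}=u^i,\qquad (2p+1)\p h_{i,p}=(2u^i\p+u^i_1+3\kappa_i\p^3)h_{i,p-1}.
\]
Recall that $K_\beta h_\al=\p\Omega_{\al\beta}$, with $\Omega_{\al\beta}$ symmetric of weight $|\al|+|\beta|$. Both the partial and the variational derivative of $h_{i,p}$ in $u^i$ equal $h_{i,p-1}$. The linear part of $h_{i,p}$ is $\lambda_{i,p}u^i_{2p}$, where $\lambda_{i,p}=(3\kappa_i)^p/(2p+1)!!$.

Given $P\in\A$ and colours $i_1,\dots,i_r$, substitute $u^i=\sum_{i_a=i}\xi_ae^{z_ax}$. The coefficient of $\xi_1\cdots\xi_r$ at $x=0$ is a {\it symbol of level $r$} of~$P$. It is symmetric in the $z_a$ of equal colour, and it records the terms of $P$ with $r$ factors of these colours. The symbols of an evolutionary derivation $Y$ are those of the elements $Yu^{i_0}$; we put $z_0=-z_1-\dots-z_r$. If $Y$ has no terms of level below~$r$, the level $r$ symbols of $[K_{i,p},Y]$ are those of $Y$ multiplied by
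\begin{equation}\label{Delta}
\Delta_{i,p}=\lambda_{i,p}\sum_{0\le a\le r,\ i_a=i}z_a^{2p+1}.
\end{equation}
The polynomials $\Delta_{i,0},\Delta_{i,1}$ $(1\le i\le n)$ all vanish identically only if $r=1$ and $i_0=i_1$.

\begin{dfn}
A system consists of commuting odd evolutionary derivations $\p_\al$ of $\A$ and an even element $h\in\A$ such that
\begin{itemize}
\item[a)] $\sum_i\p_{i,0}=\p$, and $\p_\al\p_\beta h\in\p^2\A$ for all $\al,\beta$;
\item[b)] $\p_\al=K_\al$ and $h=\sum_iu^i$, up to terms of higher weight.
\end{itemize}
\end{dfn}

For a system we define $\Omega_{\al\beta}$, without constant term, by $\p_\al\p_\beta h=\p^2\Omega_{\al\beta}$, and we put $h_\al=\sum_i\Omega_{\al,(i,0)}$. Then $\p_\gamma\Omega_{\al\beta}$ is totally symmetric, $\p_\al h=\p h_\al$ and $\p_\beta h_\al=\p\Omega_{\al\beta}$.

Two systems are {\it equivalent} if
\begin{equation}\label{equiv}
\p'_\al=\Phi\Bigl(\p_\al+\sum_{|\beta|>|\al|}b_\al^\beta\p_\beta\Bigr)\Phi^{-1},\qquad h'=\Phi(h+\p^2A).
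\end{equation}
Here $A$ is even, the constants $b_\al^\beta$ satisfy $\sum_ib_{i,0}^\beta=0$, and $\Phi$ is an even automorphism commuting with~$\p$ such that $\Phi u^i-u^i$ has weight greater than~$2$. Two systems {\it agree below order $N$} if $\p'_\al-\p_\al$ has weight at least $|\al|+N$ and $h'-h$ has weight at least $N+2$.

\begin{lem}\label{lead}
A deformation with nonzero dispersion becomes a system after a change of coordinates and an invertible linear change of times, both depending only on~$M$.
\end{lem}

\begin{prf}
Use the coordinates $u^i({\bf w})$, and let $h$ be $\Omega_{1,0;1,0}$ minus its constant term. The principal hierarchy is diagonal in these coordinates. Its velocities are the components, in the basis of idempotents $\pi_j$, of the $z$-coefficients of a $\CC[[z]]$-basis of solutions of $\nabla_\xi Y=z\,\xi\cdot Y$~\cite{Du}. Pass to the basis of solutions with values $\pi_1,\dots,\pi_n$ at the base point. After scaling, we obtain flows $\p_{i,p}$ whose $j$th velocity is $\delta_{ij}(u^i)^p/p!+O(u^{p+1})$. Since the unity is flat, $\sum_i\p_{i,0}=\p$.

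The lowest weight part of $\p_{i,0}$ is $K_{i,0}$. That of $\p_{i,1}$ sends $u^j$ to $\delta_{ij}u^iu^i_1$ plus a linear combination of the~$u^l_3$. It commutes with all $K_{l,0}$, so this combination is $C_{ij}u^j_3$ for a constant $C_{ij}$. For $i\neq j$, the relation $[\p_{i,1},\p_{j,1}]=0$ gives $C_{ij}=0$. We define $\kappa_i=C_{ii}$; it is unchanged by normal Miura transformations.

Assume that all $\kappa_i\neq0$. The lowest weight part of any $\p_\al$ commutes with all $K_{i,0}$ and $K_{i,1}$. By~\eqref{Delta} its terms of lowest level are linear and diagonal. Subtracting KdV flows with the same linear terms and applying~\eqref{Delta} again, we see that it is a linear combination of KdV flows. Its dispersionless part shows that it is~$K_\al$.
\end{prf}

We now explain~\eqref{mob}. Let $c=(c^{\al\beta})$ be a constant symmetric matrix, and put $\deg c^{\al\beta}=|\al|+|\beta|$. For the KdV system define
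\[
G=(1-\Omega c)^{-1},\qquad \tilde\Omega=G\Omega,\qquad \tilde\p_\al=\sum_\beta G_\al^\beta K_\beta .
\]
The terms of degree $N$ in $c$ raise the weight by~$N$, so all sums converge. Since $d\tilde\Omega=G\,d\Omega\,G^T$, the expression $\tilde\p_\gamma\tilde\Omega_{\al\beta}$ is totally symmetric. Since $G=1+\tilde\Omega c$, this symmetry gives $[\tilde\p_\al,\tilde\p_\beta]=0$.

The substitution $\Psi(u^i_k)=\bigl(\sum_j\tilde\p_{j,0}\bigr)^ku^i$ is an automorphism of $\A$ with $\Psi\p=\sum_j\tilde\p_{j,0}\Psi$. Hence
\[
\p_\al=\Psi^{-1}\tilde\p_\al\Psi,\qquad h=\Psi^{-1}\sum_{i,j}\tilde\Omega_{(i,0),(j,0)}
\]
is a system. We denote it by $S^c$. Its dispersionless part is diagonal in the~$u^i$.

To describe the terms of $S^c$ that are linear in $c$, adjoin variables $\theta_\beta$ with $\p\theta_\beta=h_\beta$ and $K_\al\theta_\beta=\Omega_{\al\beta}$. The symbols of $\theta_\beta$ are those of $h_\beta$ divided by $z_1+\dots+z_r$. For any $c$, symmetric or not, let $Y_c:\A\to\A[\theta]$ be the evolutionary derivation with
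\[
Y_cu^i=\sum c^{\beta\gamma}\theta_\beta K_\gamma u^i .
\]
Then $Y_c=\sum c^{\beta\gamma}\theta_\beta K_\gamma+V$, where $V$ is the derivation of $\A$ with $Vu^i=0$ and $[V,\p]=\sum c^{\beta\gamma}h_\beta K_\gamma$. Therefore
\begin{equation}\label{lin}
[K_\al,Y_c]=\sum\Omega_{\al\beta}c^{\beta\gamma}K_\gamma+[K_\al,V]
\end{equation}
does not involve $\theta$. For symmetric $c$, the derivation $V$ is the linear term of $\Psi$. So~\eqref{lin} is the linear term of the flow $\p_\al$ of~$S^c$.

\section{Infinitesimal deformations of uncoupled KdV hierarchies}\label{s3}

In this section $N>0$ is even, and $h,h_\al,\Omega_{\al\beta}$ refer to the KdV system.

\begin{prp}\label{cocycle}
Let $Z_\al$ be evolutionary derivations of $\A$ of weight $|\al|+N$ with $[K_\al,Z_\beta]=[K_\beta,Z_\al]$. Then
\[
Z_\al=\sum_{|\beta|=|\al|+N}b_\al^\beta K_\beta+[K_\al,Y+Y_c]
\]
for unique constants $b_\al^\beta$, a unique evolutionary derivation $Y$ of $\A$ of weight $N$, and a unique matrix $c$ of degree~$N$, not necessarily symmetric.
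\end{prp}

\begin{prf}
We begin with one computation. For a colour $j$, let $T_j$ be the evolutionary derivation involving only $u^j$ that has exactly two nonzero symbols, namely $z_1^N$ and
\[
Q(z_1,z_2)=\frac{(z_1+z_2)^N-z_1^N-z_2^N}{3\kappa_jz_1z_2}.
\]
The function $Q$ is chosen so that $[K_{j,1},T_j]$ has no terms of level below~$3$. By commutativity of the $K_\al$ and~\eqref{Delta}, the same then holds for all $[K_\al,T_j]$. The level $3$ symbol of $[K_{j,1},T_j]$ is
\[
\sum_{\rm cyclic}\bigl((z_1+z_2)Q(z_1+z_2,z_3)-(z_1+z_2+z_3)Q(z_1,z_2)\bigr).
\]
Its value at $(1,-1,1)$ is
\begin{equation}\label{triple}
2Q(2,-1)-Q(1,1)-2Q(1,-1)=\frac{2^N-(2^N-2)-4}{3\kappa_j}\ne0 .
\end{equation}

{\it Existence.} We remove $Z$ level by level. Suppose that it has no terms of level below~$r$, and fix colours $(i_0;i_1,\dots,i_r)$. If $r=1$ and $i_0=i_1$, the symbols are removed by the term with $b$. Otherwise the hypothesis and~\eqref{Delta} give a rational function $y$ of degree $N+2-2r$ such that the symbol of $Z_\al$ is $\Delta_\al y$ for all~$\al$. If $y$ is a polynomial, we remove it by a term of~$Y$.

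The poles of $y$ lie in the common zero set of the $\Delta_\al$. On this set the nonzero $z_a$ of each colour come in opposite pairs. If the colour $i$ occurs $r_i$ times among $i_0,\dots,i_r$, the set has dimension $\sum_i\lfloor r_i/2\rfloor$, in a space of dimension~$r$. So $y$ is a polynomial except possibly in the following cases. In them $i\ne j$, and $P$ denotes a polynomial.

1) Colours $(j;i)$ or $(j;i,i)$. Here $y=P/z_0$, with $P$ symmetric of odd degree. Thus $z_0$ divides $P$, and there is no pole.

2) Colours $(j;i,j)$ or $(j;j,j)$. Here $y=P/z_1$ or $y=P/(z_0z_1z_2)$, and in the second case $z_0$ divides $P$ as before. The residue at $z_1=0$ is a multiple of $z_2^{N-1}$. It is removed by the entry of $c$ with indices $(i,0),(j,q)$, or $(j,0),(j,q)$, where $2q+2=N$. By symmetry no pole remains.

3) Colours $(j;i,i,j)$. Here $y=P/(z_1+z_2)$. The residue at $z_1=-z_2=z$ is even in $z$, so it is a combination of the monomials
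\[
z^{2p-2}z_3^{2q+1},\qquad p\ge1,\quad q\ge0,\quad 2p+2q+2=N .
\]
For $p\ge1$ the level~$1$ part of $\theta_{i,p}$ is polynomial, and the level~$2$ symbol of $h_{i,p}$ at $(z,-z)$ is $\lambda_{i,p-1}z^{2p-2}$. So the entry of $c$ with indices $(i,p),(j,q)$ contributes a polynomial at level~$2$, which we compensate in $Y$. At level~$3$ it contributes a pole whose residue is a nonzero multiple of the monomial above. These entries remove the pole.

4) Colours $(j;j,j,j)$. Here $y=P/\Pi$, where $\Pi=(z_1+z_2)(z_1+z_3)(z_2+z_3)$ is a multiple of $\Delta_{j,1}$. By~\eqref{triple} we may subtract a multiple of $[K_\al,T_j]$ to get $P(1,-1,1)=0$. Then $P(z,-z,z_3)$ is divisible by $z_3^2-z^2$, and the pole at $z_1+z_2=0$ is removed as in case~3. By symmetry no pole remains.

For large $r$ the function $y$ is a polynomial of negative degree, so the process ends.

{\it Uniqueness.} Suppose that $Z=0$. Level~$1$ gives $b=0$, and shows that
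\[
Y'=Y+Y_c-\sum_j\tau_jT_j
\]
has no linear terms, for suitable constants $\tau_j$. Level~$2$ shows that $Y'$ has no quadratic terms either. Each term in a level~$3$ symbol of $Y'$ has at most one linear denominator. So its product with $\Pi$ vanishes at $(1,-1,1)$, and~\eqref{triple} gives $\tau_j=0$. Now $Y+Y_c$ commutes with all $K_\al$ and has no linear terms, so all its symbols vanish. The residues in cases 2--4 give $c=0$, and then $Y=0$.
\end{prf}

The next proposition is where the tau-structure is used.

\begin{prp}\label{anti}
Let two systems agree below order $N$. Suppose that at order $N$ their flows differ by $Z_\al=[K_\al,Y_c]$ with $c$ antisymmetric, and that their elements $h$ differ by~$\eta$. Then $c=0$ and $\eta\in\p^2\A$.
\end{prp}

\begin{prf}
We first note that, for $P$ homogeneous of positive weight,
\begin{equation}\label{cons}
K_\al^2P\in\p\A\ \text{ for all }\al\quad\Longrightarrow\quad P\in\p\A+\textstyle\sum_\beta\CC h_\beta .
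\end{equation}
Indeed, modulo $\p\A$ the symbols are functions on the hyperplane $z_0=0$. The lowest nonzero one is annihilated by all $\Delta_\al^2$. This forces $r=1$, or $r=2$ and $i_1=i_2$. In both cases the symbol can be removed by subtracting a multiple of some $h_\beta$.

Let $\eta_\al$ be the order $N$ difference of the elements $h_\al$. Then
\begin{equation}\label{lintau}
K_\al\eta+Z_\al h=\p\eta_\al,\qquad K_\beta\eta_\al+Z_\beta h_\al\in\p\A .
\end{equation}
Put $W=\sum c^{\beta\gamma}\theta_\beta h_\gamma$. By antisymmetry $Y_ch=\p W$. Hence $Z_\al h=\p(K_\al W-Y_ch_\al)$, and the expression in parentheses does not involve $\theta$. So $K_\al\eta\in\p\A$. By~\eqref{cons},
\[
\eta=\sum_ie_ih_{i,N/2}+\p\zeta
\]
with constants $e_i$ and an odd $\zeta\in\A$. Put $\Xi=\sum_ie_i\theta_{i,N/2}+\zeta+W$. The first relation in~\eqref{lintau} gives $\eta_\al=K_\al\Xi-Y_ch_\al$, and the second becomes
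\begin{equation}\label{second}
K_\al K_\beta\,\Xi\in\p\,(Y_c\Omega_{\al\beta}+\A).
\end{equation}

All terms here are polynomials, so we may evaluate them on rapidly decreasing KdV solutions, with $\theta_\beta=\int_{-\infty}^xh_\beta\,dx$. By~\eqref{second}, the quantity
\[
J=\int\Bigl(\zeta+W-x\sum_ie_ih_{i,N/2}\Bigr)dx
\]
is an affine function of time along each flow. In particular it has the same asymptote as $t\to+\infty$ and as $t\to-\infty$.

Take the two-soliton solution~\cite{Hi} of the flow $\kappa_i^{-1}K_{i,1}$, with all other colours zero:
\[
u^i=12\kappa_i\,\p_x^2\log\bigl(1+E_1+E_2+BE_1E_2\bigr),\qquad E_a=e^{k_ax+k_a^3t},\qquad B=\Bigl(\frac{k_1-k_2}{k_1+k_2}\Bigr)^2,
\]
where $k_1>k_2>0$. As $t\to\pm\infty$ it splits into two solitons, with exponentially small error. The collision reverses their order and shifts their centres by $\pm k_1^{-1}\log B$ and $\mp k_2^{-1}\log B$. On one soliton with wave number $k$, the integral of $h_{i,p}$ is $H_{i,p}(k)=12\kappa_i\lambda_{i,p}k^{2p+1}$. The integral of $\zeta$ has the same limit at both ends. Equating the two asymptotes of $J$ gives
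\[
2\sum_{p,q}c^{(i,p),(i,q)}H_{i,p}(k_1)H_{i,q}(k_2)=\pm12\kappa_i\lambda_{i,N/2}\,e_i\,(k_1^N-k_2^N)\log B .
\]
Since $\log B$ is not rational, both sides vanish. Thus $e_i=0$ and the diagonal blocks of $c$ are zero.

Next take one soliton of colour $i$ and one of colour $j\neq i$. The flow $K_{i,0}$ moves the first past the second, and the same argument gives $\sum_{p,q}c^{(i,p),(j,q)}H_{i,p}(k_1)H_{j,q}(k_2)=0$. Hence $c=0$.

Now~\eqref{second} reads $K_\al K_\beta\zeta\in\p\A$. As $\zeta$ is odd, \eqref{cons} gives $\zeta\in\p\A$.
\end{prf}

\section{Classification of deformations having a tau-structure}\label{s4}

In this section we classify systems, and then impose the dispersionless limit.

\begin{prp}\label{class}
Every system is equivalent to $S^c$ for exactly one symmetric matrix $c$. If two systems agree below order $N$, their matrices agree in degrees below $N$. In degree $N$ they differ by the matrix that Proposition~\ref{cocycle} assigns to the order $N$ difference of the flows.
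\end{prp}

\begin{prf}
Suppose that a system $S$ has been made to agree with $S^c$ below order $N$, where $c$ has entries only in degrees below~$N$. For $N=2$ this holds by definition. Proposition~\ref{cocycle} applies to the order $N$ difference $Z_\al$ of the flows. Write $(b,Y,c')$ for the result. Since $\sum_iZ_{i,0}=0$, we have $\sum_ib_{i,0}^\beta=0$.

Remove $b$ and $Y$ by an equivalence with $\Phi=e^Y$, and add the symmetric part of $c'$ to~$c$. By~\eqref{lin} we are now in the situation of Proposition~\ref{anti}. So $c'$ was symmetric, and the remaining difference $\eta=\p^2A$ is removed by another equivalence. The two systems now agree below order $N+2$. These equivalences converge in the weight topology.

Suppose that $S^c$ and $S^{c''}$ are related by~\eqref{equiv}. If one of $c-c''$, $b$, $\Phi-1$ were nonzero, the lowest order at which this happens would contradict the uniqueness in Proposition~\ref{cocycle}. So $c=c''$. The last assertion follows by running the above construction on both systems at once.
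\end{prf}

Call a system {\it normalized} if its dispersionless part has the form $\p_\al u^j=f_{\al j}(u)u^j_1$, $h=h^{[0]}(u)$, and if on the $u^j$-axis
\[
h^{[0]}=u^j,\qquad f_{(i,p),j}=\delta_{ij}(u^j)^p/p!\,.
\]
A system with diagonal dispersionless part is normalized by a unique substitution $u^j\mapsto\phi_j(u^j)$ and a unique change of times as in~\eqref{equiv}. Both depend only on the dispersionless part. This applies to $S^c$ and to the systems of Lemma~\ref{lead}. For a normalized system and $i\neq j$, let $\mu^{ij}_{pq}$ be the coefficient of $(u^i)^{p+1}(u^j)^{q+1}$ in $h^{[0]}$.

The first part of the next lemma is a formal version of the classical description of Egorov systems (cf.~\cite{Ts}).

\begin{lem}\label{disp}
The numbers $\mu^{ij}_{pq}$ determine the dispersionless part of a normalized system. For the normalization of $S^c$,
\begin{equation}\label{mu}
\mu^{ij}_{pq}=\frac{2c^{(i,p),(j,q)}}{(p+1)!\,(q+1)!}+\text{a polynomial in entries of $c$ of lower degree}.
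\end{equation}
\end{lem}

\begin{prf}
Write $h$ for $h^{[0]}$, and let subscripts after a comma denote derivatives in the $u^j$. Let $f_j$ be the velocities of a linear combination of the flows. The tau-structure says that the forms $\sum_jf_jh_{,j}\,du^j$ and $\sum_jf_j^2h_{,j}\,du^j$ are closed. If the $f_j(0)$ are distinct, these two conditions give
\[
2h_{,j}f_{j,l}=h_{,jl}(f_l-f_j),\qquad j\ne l .
\]
By linearity this holds for every flow.

Take two normalized dispersionless parts with the same $\mu$, and let $\delta h,\delta f$ be their difference at the lowest order. Then
\[
2\,\delta f_{\al j,l}=\delta h_{,jl}\,(f^0_{\al l}-f^0_{\al j}),\qquad f^0_{(i,p),j}=\delta_{ij}(u^j)^p/p!\,.
\]
For distinct $i,j,l$ and $\al=(l,0)$ we get $2\,\delta f_{\al j,l}=\delta h_{,jl}$ and $\delta f_{\al j,i}=0$. Hence $\delta h_{,ijl}=0$. Since $\delta h$ vanishes on the coordinate planes, it is zero. Then $\delta f_{\al j}$ depends only on $u^j$, and it vanishes by the normalization.

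By homogeneity, $\mu^{ij}_{pq}$ is a polynomial in $c$ of degree $2p+2q+2$. The term of $h^{[0]}$ linear in $c$ is $\sum c^{\al\beta}h^{[0]}_\al h^{[0]}_\beta$, where $h^{[0]}_{i,p}=(u^i)^{p+1}/(p+1)!$. To first order the normalization changes only pure powers of the~$u^i$. This gives~\eqref{mu}.
\end{prf}

\begin{prfn}{Theorem~\ref{T1}}
We first show that an equivalence~\eqref{equiv} between normalized systems is trivial on the dispersionless parts. A generic combination of the $\p_{i,0}$ has distinct velocities at the base point. So the dispersionless part of $\Phi$ preserves the coordinate directions, and has the form $u^j\mapsto\phi_j(u^j)$. The normalization of $h^{[0]}$ gives $\phi_j={\rm id}$, and that of the velocities gives $b=0$.

For two deformations, such an equivalence is exactly a normal Miura transformation. Indeed, $w_\rho$ is recovered from $\p w_\rho=\p_{t^{\rho,0}}h$, so adding $\p^2A$ to $h$ adds $\p\,\p_{t^{\rho,0}}A$ to~$w_\rho$.

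By Proposition~\ref{class}, the equivalence classes of deformations with given $\kappa_i$ are therefore in bijection with those $c$ for which the normalized $S^c$ has the normalized principal hierarchy as its dispersionless part. For such a $c$, the deformation is obtained by undoing the change of times and taking the $\Omega_{1,0;\rho,0}$, with their constant terms restored, as coordinates.

By Lemma~\ref{disp}, the condition on $c$ is that all $\mu^{ij}_{pq}$ take the values they have for~$M$. By~\eqref{mu}, it leaves the diagonal blocks of $c$ free and determines the other blocks recursively.
\end{prfn}

\section{The $L$-deformed and the Virasoro-like hierarchies}\label{s5}

In this section we compare Theorem~\ref{T1} with Theorem~A.

The genus one free energy of $M$ is $\frac1{24}\sum_i\log u^i_x$ plus a function of $u$~\cite{DZ}. In lowest weight, the quasi-triviality map of the hierarchy of topological type is therefore $u^i\mapsto u^i+\frac{\e^2}{24}\p^2\log u^i_1+O(\e^4)$. This gives $\kappa_i=1/12$.

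Use the times $t^\al$ of the normalized flows. Multiply $Z$ by the exponential of a quadratic form in $\tilde t$ so that $\Omega$ vanishes at the base point. We consider operators
\[
L=\frac12\sum c^{\al\beta}\p_\al\p_\beta+\sum_{|\beta|>|\al|}b_\al^\beta\,\tilde t^\al\p_\beta,\qquad \deg b_\al^\beta=|\beta|-|\al| .
\]
Put $\F=\log e^{sL}Z$ and $D=\sum(c^{\al\beta}\p_\al\F+b_\al^\beta\tilde t^\al)\p_\beta$. Differentiate $\p_se^\F=Le^\F$ twice in the times, and identify the differential algebras at different $s$ by transport along $\p_s-D$. This gives
\begin{equation}\label{ode}
\begin{split}
\frac{d\p_\al}{ds}&=\sum_\beta(\Omega c+b)_\al^\beta\,\p_\beta,\\
\frac{d\Omega_{\al\beta}}{ds}&=(\Omega c\Omega+b\Omega+\Omega b^T)_{\al\beta}+\frac12\p_\al\p_\beta\operatorname{tr}(c\Omega).
\end{split}
\end{equation}
Rewritten in terms of ${\bf w}$ and its $x$-derivatives, this is the last equation in the proof of \cite[Theorem~1.3]{LRYZ}. A term of $L$ of degree $N$ raises the weight by~$N$. So the solution of~\eqref{ode} converges at $s=1$ for arbitrary complex $b$ and~$c$. This is the meaning of the $L$-deformed hierarchy in Theorems~\ref{T2} and~\ref{T3}.

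\medskip
\begin{prfn}{Theorem~\ref{T2}}
Call $L$ admissible if $\sum_ib_{i,0}^\beta=0$ and, for some vector field~$\xi$,
\[
\Omega^{[0]}c\,\Omega^{[0]}+b\,\Omega^{[0]}+\Omega^{[0]}b^T=\xi(\Omega^{[0]}).
\]
This is a linear condition on $L$. It implies~\eqref{gzero}, because $\p\F_0/\p t=\Omega^{[0]}\tilde t$ and $\tilde t^{\,T}d\Omega^{[0]}=0$ along the topological solution~\cite{Du}.

Prescribe diagonal blocks of $c$, homogeneous of degree~$N$. Apply the transformation~\eqref{mob} with matrix $sc$ to the principal hierarchy, working modulo~$s^2$. The proof of Lemma~\ref{disp} is valid in this setting. It shows that the other blocks of $c$ can be chosen, in degrees at least $N$, so that the numbers $\mu$ do not change. The normalized hierarchy is then unchanged. The normalizing change of times $1+sb$ and change of coordinates provide $b$ and $\xi$. We obtain an admissible operator $L_N$ with terms of degree at least $N$ and with the prescribed diagonal blocks.

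Add $L_N$ to an admissible $L$. By~\eqref{ode} and~\eqref{lin}, the $L$-deformed system is unchanged below order~$N$. At order $N$ its flows change by $\sum b_\al^\beta K_\beta+[K_\al,Y_c]$, where $b,c$ are the degree $N$ coefficients of~$L_N$. By Proposition~\ref{class}, its parameters $c_i$ in degree $N$ change by the prescribed amount. Hence $L=\sum_NL_N$ can be chosen, degree by degree, to realize any parameters $c_i$. Theorem~\ref{T1} completes the proof.
\end{prfn}

\begin{prfn}{Theorem~\ref{T3}}
Write $\Omega_{0;1}=w^2/2+\e^2(d_1w_2+f(w)w_1^2)+\cdots$. Integration by parts gives
\[
\p_{t_1}\int\Omega_{0;1}\,dx=-\frac{\e^2}2\int d_1'(w)\,w_1^3\,dx+O(\e^4).
\]
The left side vanishes by the tau-structure, so $d_1$ is a constant. From now on $d_1=1/12$. Put $\lambda_l=4^{-l}/(2l+1)!!$ and $g_p(u)=u^p/p!$.

Let $\mathfrak m$ be the ideal generated by the $u_k$ with $k\ge1$. For any deformation we have
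\begin{equation}\label{disprel}
\p_{t_1}=w\,\p_{t_0}+\sum_{l\ge1}d_l(w)\,\p_{t_0}^{2l+1}\qquad\text{on }\mathfrak m/\mathfrak m^2 .
\end{equation}
In particular the $d_l$ are invariants of the equivalence class. Identify $u_k$ with $z^k$. Then $K_p$ acts on $\mathfrak m/\mathfrak m^2$ as multiplication by $\omega_p=\sum_l\lambda_lg_p^{(l)}(u)z^{2l+1}$.

Specialize the definition of the Virasoro-like operators (\cite{LYZZ}, \cite[Sections 2, 5]{LRYZ}) to $n=1$. One finds that $L_{i,2j}$ is the coefficient of $\nu^{2j}$ in
\[
\frac12\sum_{p+q=i-1}(\tfrac12+\nu)_{p+1}(\tfrac12-\nu)_{q+1}\,\p_p\p_q+\sum_{p\ge0}(p+\tfrac12+\nu)_{i+1}\,\tilde t_p\,\p_{p+i},
\]
where $(y)_k=y(y+1)\cdots(y+k-1)$. It has degree~$2i$.

Fix $i$ and $j\ge1$, let $c^{pq}$ and $b_p$ be the coefficients of $L_{i,2j}$, and put $C(y,u)=\sum c^{pq}g_p(y)g_q(u)$. Then $C$ is the part of degree $i-1$ in the coefficient of $\nu^{2j}$ in
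\[
\mathcal C(y,u)=(\tfrac14-\nu^2)(1-y)^{-3/2-\nu}(1-u)^{-3/2+\nu}.
\]
Expanding in $\nu\log\frac{1-u}{1-y}$, we find that $C_r(u)=\p_u^rC(y,u)|_{y=u}$ satisfies
\begin{equation}\label{Cr}
C_r=0\quad(r<2j-2),\qquad C_{2j-2}=-\binom{i+1}{2j}u^{i+1-2j}.
\end{equation}

By~\eqref{ode}, the first order change in the velocity of the flow $\p_p$ is
\[
E_p=\int_0^ug_p(y)C(y,u)\,dy+b_pg_{p+i}(u).
\]
The even part in $\nu$ of $\int_0^u\mathcal C\,dy+(\frac12+\nu)(1-u)^{-3/2-\nu}$ is $\frac12(1-u)^{-2}$, which does not depend on~$\nu$. Hence $E_0=0$. The first order change of $w=\Omega^{[0]}_{00}$ has derivative $2E_0$, so it also vanishes. By Theorem~A the ratio of the velocities of $\p_1$ and $\p_0$ remains equal to $w$. Thus $E_1=0$.

Differentiating $E_p=0$ and using~\eqref{ode}, we obtain for $p=0,1$
\begin{align*}
\delta\omega_p&=\sum_l\lambda_lz^{2l+1}\Bigl(\int_0^ug_p(y)\,\p_u^lC(y,u)\,dy+b_pg_{p+i}^{(l)}\Bigr)\\
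&=-\sum_l\lambda_lz^{2l+1}\sum_{r<l}(g_pC_r)^{(l-1-r)} .
\end{align*}
By~\eqref{Cr}, the terms of lowest order in $z$ are
\[
\delta\omega_0=-\lambda_{2j-1}C_{2j-2}\,z^{4j-1}+\cdots,\qquad
\delta(\omega_1-u\omega_0)=-\lambda_{2j}C_{2j-2}\,z^{4j+1}+\cdots .
\]
Substitute these in~\eqref{disprel} and use $3\lambda_1\lambda_{2j-1}=(4j+1)\lambda_{2j}$. We get
\[
\delta d_l=0\quad(l<2j),\qquad \delta d_{2j}=4j\lambda_{2j}C_{2j-2}.
\]
The coefficient of $w^m$ in $d_l$ occurs at order $2(l+m-1)$. So homogeneity and~\eqref{Cr} give~c). In particular, the map from $(a_{i,2j})$ to $(d_2,d_4,\dots)$ is a bijection.

It remains to show that $(d_2,d_4,\dots)$ determines the matrix $c$ of Theorem~\ref{T1}. For fixed $i$, consider the $\lfloor(i+1)/2\rfloor$ coefficients of $w^{i+1-2j}$ in~$d_{2j}$. By homogeneity they equal a linear function $\Lambda_i$ of the entries $c^{pq}$ with $p+q=i-1$, plus a polynomial in the entries of lower degree. There are exactly $\lfloor(i+1)/2\rfloor$ independent entries with $p+q=i-1$.

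Take Virasoro-like hierarchies with $a_{i',2j}=0$ for $i'<i$. They agree with KdV below order~$2i$, so their matrices $c$ vanish in lower degrees by Proposition~\ref{class}. Then c) shows that $\Lambda_i$ is onto, and hence bijective. This proves a) and~b).
\end{prfn}

\begin{rmk}\label{std}\rm
A normal Miura transformation with lowest term $\e^{2g}\p^2A$ changes $\Omega_{0;1}$ at order $\e^{2g}$ by $D_1\p A$, where
\[
D_1=\sum_{k\ge1}\bigl(\p^k(ww_1)-ww_{k+1}\bigr)\frac{\p}{\p w_k}.
\]
For $g=1$ this change is $A'(w)w_1^2$. For $g\ge2$, order monomials lexicographically, starting from the highest derivative. If $A=f(w)w_{k_1}\cdots w_{k_r}$ with $k_1\ge\dots\ge k_r\geq1$, the leading term of $D_1\p A$ is a positive multiple of $f\,w_1w_{k_1+1}w_{k_2}\cdots w_{k_r}$.

So every class has a unique representative in which $\Omega_{0;1}$ has no term in $w_1^2$ of degree two, and no monomial that is divisible by $w_1$ and linear in its highest derivative. If $d_1\ne0$, all coefficients of this standard form are determined by $d_1,d_2,d_4,d_6,\dots$.
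\end{rmk}

\section{Deformations with zero dispersion}\label{s6}

In this section we prove Theorem~\ref{T4}. We write $u$ for $w$, and restore~$\e$. Scalar deformations are quasi-trivial~\cite{LZ}. We go in the opposite direction, and build a quasi-Miura transformation whose poles cancel in all the Hamiltonians.

Let
\[
\mathcal P=\CC[u,u_1,u_2,\dots],\qquad \mathcal L=\mathcal P[u_1^{-1}],\qquad \mathcal R=\CC[u,u_2^{\pm1},u_3,u_4,\dots].
\]
Besides $\deg u_k=k$ we use the grading $\ord u_k=3-k$, for $k\ge0$. Its key property is that, for $r\ge0$,
\begin{equation}\label{key}
\ord\bigl(u_1^{-r}u_2^{\,e}\,u_3^{m_3}u_4^{m_4}\cdots\bigr)\ge0\quad\Longrightarrow\quad e\ge2r .
\end{equation}

Let $X_p$ be the evolutionary derivation with $X_pu=g_pu_1$, where $g_p=u^p/p!$, and put $D_p=X_p-g_p\p$. The $D_p$ commute. We have $D_pu=0$, $D_pu_1=g_p'u_1^2$ and $D_pu_2\in u_1\mathcal P$. So the $D_p$ induce derivations of $\mathcal R$ on setting $u_1=0$. They raise $\deg$ by $1$ and $\ord$ by $3p-1$.

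For $P\in\mathcal L$, substitute $u(x)=u+\sum_{k\ge2}u_kx^k/k!$, and let $\Res P\in\mathcal R$ be the coefficient of $x^{-1}$. The map $\Res$ kills $\mathcal P+\p\mathcal L$ and commutes with $\p/\p u$. It lowers $\deg$ by $1$ and raises $\ord$ by~$1$. Moreover,
\begin{equation}\label{resflow}
\Res X_pP=D_p\Res P .
\end{equation}
To see this, invert $u_2$ and integrate by parts to reduce to $P=P_0/u_1$, where $P_0$ has no pole in~$u_1$. Then $\Res P=(P_0/u_2)|_{u_1=0}$, while $X_pP\equiv(D_pP_0)/u_1-2g_p'P_0$ modulo total derivatives.

\begin{lem}\label{poly}
Let $P\in\mathcal L$ be a polynomial in $u$ whose coefficients are sums of monomials in $u_1^{\pm1},u_2,\dots$ with $\ord\ge0$. If $\Res P=0$, then $P\in\mathcal P+\p\mathcal L$.
\end{lem}

\begin{prf}
Consider a term $u^lUu_1^{-r}$ with $r\ge2$ and $U$ a monomial in $u_2,u_3,\dots$. By~\eqref{key}, $u_2$ divides~$U$. Adding $\frac1{r-1}\p(u^lUu_2^{-1}u_1^{1-r})$ replaces this term by terms with smaller poles, and preserves the hypothesis. In the end $P\equiv P_0/u_1$ modulo $\mathcal P+\p\mathcal L$, with $P_0$ free of~$u_1$. Then $\Res P=P_0/u_2$, so $P_0=0$.
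\end{prf}

\begin{prfn}{Theorem~\ref{T4}}
We will choose homogeneous polynomials $\varphi_N\in\CC[u_2,u_3,\dots]$, $N\ge1$, with
\begin{equation}\label{degs}
\deg\varphi_N=2mN-2,\qquad \ord\varphi_N=8+N(m-9),
\end{equation}
starting from $\varphi_1=u_2^{m-1}$. Put $B_N=u_2\varphi_N/u_1$, so that $\Res B_N=\varphi_N$. Let $V_N$ be the hamiltonian derivation with $V_Nu=\e^{2mN}\p\,\frac{\delta B_N}{\delta u}$. It commutes with $\p/\p u$ and raises $\ord$ by $N(m-9)\ge0$. Define
\[
v=\cdots e^{V_2}e^{V_1}u=u+\sum_{N\ge1}\e^{2mN}Q_N,\qquad H_p=\int\frac{v^{p+2}}{(p+2)!}\,dx\quad(p\ge-1).
\]
The $Q_N$ are free of $u$ and have $\ord Q_N=3+N(m-9)$.

For any choice of the $\varphi_N$, the $H_p$ commute for the Poisson operator $\p$, because the transformation is canonical. Also $\p H_p/\p u=H_{p-1}$, $H_0=\int\frac{u^2}2dx$ and $H_{-1}=\int u\,dx$. We choose the $\varphi_N$ so that all $H_p$ have polynomial densities.

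Suppose that $\varphi_1,\dots,\varphi_{N-1}$ make them polynomial below order $\e^{2mN}$. Let $\rho_p$ be the residue of the coefficient of $\e^{2mN}$ in $v^{p+2}/(p+2)!$, computed without~$V_N$. Taking residues in $\{H_p,H_q\}=0$ and using~\eqref{resflow}, we get
\[
D_p\rho_q=D_q\rho_p,\qquad\text{and also}\qquad \p\rho_p/\p u=\rho_{p-1},\qquad\rho_0=0 .
\]
We have $\deg\rho_p=2mN-1$ and $\ord\rho_p=3p+7+N(m-9)$. Including $V_N$ adds $-\int X_pB_N\,dx$ to this coefficient of $H_p$, and so adds $-D_p\varphi_N$ to its residue. By Lemma~\ref{poly} it suffices to solve
\begin{equation}\label{solve}
D_p\varphi_N=\rho_p\qquad(p\ge1).
\end{equation}
For $N=1$ we have $\rho_p=0$, and $\varphi_1$ is a solution. In general $[\p/\p u,D_p]=D_{p-1}$, so by induction on $p$ it is enough to solve~\eqref{solve} at $u=0$.

In $\mathcal R/(u)$ we have
\[
D_pu_k=0\quad(k\le2p),\qquad D_pu_{2p+1}=(2p+1)!!\,u_2^{p+1}.
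\]
The grading $(\deg-2\ord)/3$ gives $u_k$ the degree $k-2$, so it is nonnegative on $\mathcal R/(u)$. The derivation $D_p$ lowers it by $2p-1$, and its value on $\rho_p$ is a constant minus $2p$. Hence each $D_p$ is locally nilpotent, and only finitely many $\rho_p$ are nonzero.

Let $\rho_p$ be the last nonzero one. It is killed by $D_q$ for all $q>p$. Put
\[
y=\frac{u_{2p+1}}{(2p+1)!!\,u_2^{p+1}},\qquad \varphi=\sum_{r\ge0}\frac{(-1)^r}{(r+1)!}\,y^{r+1}D_p^r\rho_p .
\]
Then $D_p\varphi=\rho_p$, and $D_q\varphi=0$ for $q>p$. Replace each $\rho_q$ by $\rho_q-D_q\varphi$ and repeat. This yields a solution $\varphi_N\in\CC[u_2^{\pm1},u_3,\dots]$ with the degrees~\eqref{degs}. Since $m\ge9$, we have $\ord\varphi_N\ge0$. By~\eqref{key}, $\varphi_N$ is a polynomial in~$u_2$, and the induction is complete.

The fluxes $\Omega_{0;p}=\delta H_p/\delta u$ now define commuting polynomial flows, with $\Omega_{0;0}=u$. Since $\int\Omega_{0;p}\,dx=H_{p-1}$ is conserved, these flows have a tau-structure. They are tau-symmetric with the densities $\Omega_{0;p}$. The coefficient of $\e^{2m}$ in $H_1$ is
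\[
-\int X_1B_1\,dx=-\int(D_1-u_1)\frac{u_2^m}{u_1}\,dx=-(3m-2)\int u_2^m\,dx .
\]
Thus the first correction to $\Omega_{0;1}$ is a nonzero multiple of $\p^2(u_2^{m-1})$, which does not involve~$u_1$. By Remark~\ref{std}, no normal Miura transformation removes it.

Finally, the corrections to $\Omega_{0;1}$ are free of $u$, because $\p\Omega_{0;1}/\p u=u$. A monomial has $(\deg+\ord)/3$ factors. So those at order $\e^{2mN}$ have $2+N(m-3)\ge8$ factors, and all $d_l$ vanish.
\end{prfn}

These deformations are nontrivial and have $d_1=0$. They are therefore not equivalent to a Virasoro-like hierarchy or to a Hodge hierarchy, after any rescaling of~$\e$.

\end{document}
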